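\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage{hyperref}

\def\es{\varnothing}
\def\om{\omega}
\def\R{\mathbb{R}}
\def\cl#1{\overline{#1}}
\def\supp{\operatorname{supp}}
\def\spn{\operatorname{span}}
\def\E{\mathscr{E}}
\def\F{\mathcal{F}}
\def\P{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Separable quotients of $C_p(X)$]{Separable quotients of $C_p(X)$\\ and Fr\'echet--Urysohn subgroups\\ of locally convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

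\begin{abstract}
Assuming the continuum hypothesis, we construct an infinite compact space $X$ such that $C_p(X)$ has no infinite-dimensional separable quotient, and hence no infinite-dimensional metrizable quotient. Thus, the separable quotient problem for spaces $C_p(X)$, posed by K\k{a}kol and \'Sliwa, has no positive solution in ZFC.

The same space has a strong dual property. If the free locally convex space $L(X)$ is given any coarser Hausdorff locally convex topology, then all of its Fr\'echet--Urysohn subgroups and all of its Baire subgroups are locally finite-dimensional.

We also prove in ZFC that a locally convex space has a metrizable (Fr\'echet--Urysohn) subgroup which is not locally finite-dimensional if and only if it has an infinite-dimensional metrizable (respectively, Fr\'echet--Urysohn) linear subspace.
\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

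The question whether every infinite-dimensional Banach space has an infinite-dimensional separable quotient is traditionally attributed to S.~Banach and S.~Mazur. Its independence of ZFC, relative to a measurable cardinal, was announced recently in~\cite{OpenAI}. For spaces of continuous functions the answer has long been known: if $X$ is an infinite compact space, then the Banach space $C(X)$ has a quotient isomorphic to $c_0$ or to $\ell_2$ \cite{Rosenthal,Lacey}.

These results say nothing about the space $C_p(X)$ of continuous functions with the topology of pointwise convergence, because only finitely supported measures define continuous functionals on it. J.~K\k{a}kol and W.~\'Sliwa \cite{KS} asked the following question; the metrizable version was studied in~\cite{BKS1}.

\begin{question}\label{q1}
Does $C_p(X)$ have an infinite-dimensional separable (or even metrizable) quotient for every infinite compact space $X$?
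\end{question}

The answer is positive if $X$ contains a nontrivial convergent sequence or a copy of $\beta\om$ \cite{KS,BKS1}. A counterexample must therefore be an \emph{Efimov space}, i.e., an infinite compact space containing neither (see~\cite{Hart}). Being an Efimov space is not enough. A metrizable quotient exists whenever $X$ carries a weak$^*$ null sequence of finitely supported measures of norm one \cite{BKS2}, and many classical Efimov spaces carry such sequences~\cite{KSZ}. Another sufficient condition, in terms of disjoint homeomorphic subspaces, was found in \cite{KS,BKS1} and investigated further in~\cite{KKS}. To our knowledge, no counterexample has been given under any set-theoretic assumption.

Question~\ref{q1} is closely connected with recent work of A.~Leiderman, E.~Reznichenko, and O.~Sipacheva~\cite{LRS}. They call a subgroup $G$ of a topological vector space (TVS) \emph{locally finite-dimensional} if $G\cap F$ is open in $G$ for some finite-dimensional linear subspace~$F$, and they ask in which TVS all metrizable, Fr\'echet--Urysohn, or Baire subgroups have this property. Let $E(X)$ be the vector space with Hamel basis $X$. It is proved in \cite{LRS} that all such subgroups of $E(X)$ are locally finite-dimensional for every vector topology between that of the free locally convex space $L(X)$ and its weak topology. It is natural to try to remove the lower bound on the topology.

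\begin{question}\label{q2}
Is there an infinite space $X$ such that, in every Hausdorff locally convex topology on $E(X)$ coarser than that of $L(X)$, all metrizable subgroups are locally finite-dimensional?
\end{question}

If $X$ is such a space, then $C_p(X)$ has no infinite-dimensional separable quotient (Proposition~\ref{prop:link}). We answer both questions under the continuum hypothesis (CH). Our results are as follows.

\begin{enumerate}
\item[(1)] Under CH, there is an infinite zero-dimensional compact space $X$ such that $C_p(X)$ has no infinite-dimensional separable or metrizable quotient (Theorem~\ref{th:main}(i)).
\item[(2)] For the same $X$ and every Hausdorff locally convex topology on $E(X)$ coarser than that of $L(X)$, all Fr\'echet--Urysohn subgroups and all Baire subgroups are locally finite-dimensional (Theorem~\ref{th:main}(ii)).
\item[(3)] In ZFC, all metrizable subgroups of a locally convex space are locally finite-dimensional if and only if all of its metrizable linear subspaces are finite-dimensional. The same holds for the Fr\'echet--Urysohn property (Corollary~\ref{cor:transfer}). For locally convex spaces, this reduces the subgroup form of \cite[Question~1(1)]{LRS} to its linear form, which is studied in~\cite{MR}.
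\item[(4)] For every infinite compact $X$, some vector topology between the weak topology of $L(X)$ and the topology of the free TVS $V(X)$ has an infinite-dimensional metrizable linear subspace (Example~\ref{ex:V}). This answers \cite[Question~3]{LRS} in the negative.
\end{enumerate}

We do not know whether CH can be removed from (1) and (2).

The space $X$ is the limit of an inverse system of length $\om_1$ in which countably many commitments are preserved at each step. This is a familiar scheme for Efimov spaces. The closest precedent is M.~Talagrand's CH example \cite{Talagrand} of a Grothendieck space $C(K)$ with no quotient isomorphic to $\ell_\infty$. For our purpose it is not enough to prevent sequences of measures from converging: the closed linear span of each sequence must acquire a new \emph{finitely supported} measure. The main tool is Lemma~\ref{lemma:step}, which produces such a measure by two successive passages to the limit and keeps the earlier limits intact.

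\section{Preliminaries}\label{Preliminaries}

Topological spaces are Tychonoff, and TVS are real and Hausdorff. A \emph{quotient} of a TVS is its quotient by a closed linear subspace. The space $C_p(X)$ is dense in $\R^X$ and so satisfies the countable chain condition. Hence every metrizable quotient of $C_p(X)$ is separable. ``Almost all'' means all but finitely many.

For $\chi=\sum_{i=1}^nt_ix_i\in E(X)$ with distinct $x_i\in X$ and nonzero $t_i$, we write
\[
\supp\chi=\{x_1,\dots,x_n\},\qquad \|\chi\|=\sum_{i=1}^n|t_i|,\qquad \chi(f)=\sum_{i=1}^nt_if(x_i).
\]
Thus, $E(X)$ is the space of finitely supported measures on $X$, which is the dual of $C_p(X)$. The spaces $L(X)$ and $V(X)$ are $E(X)$ with the finest locally convex topology and the finest vector topology, respectively, for which the inclusion $X\to E(X)$ is continuous. The space $L_p(X)$ is $E(X)$ with the topology $\sigma(E(X),C(X))$. Every continuous linear functional on $L(X)$ has the form $\chi\mapsto\chi(f)$ with $f\in C(X)$.

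A sequence $(\chi_n)_{n\in\om}$ in $E(X)$ is a \emph{disjoint normalized sequence} if $\|\chi_n\|=1$ for all $n$ and the supports of the $\chi_n$ are pairwise disjoint.

\begin{lemma}\label{lemma:disjoint}
If $W_n$, $n\in\om$, are infinite-dimensional linear subspaces of $E(X)$, then there is a disjoint normalized sequence with $\chi_n\in W_n$.
\end{lemma}

\begin{proof}
The elements of $W_n$ whose supports miss the finite set $\bigcup_{k<n}\supp\chi_k$ form a subspace of finite codimension in $W_n$. Choose $\chi_n$ of norm one in this subspace.
\end{proof}

A space is \emph{Fr\'echet--Urysohn} if each point in the closure of a set is the limit of a sequence from that set. We use two known theorems on topological groups.

\begin{theorem}[Nyikos \cite{Nyikos}]\label{th:Nyikos}
Let $(A_n)_{n\in\om}$ be a decreasing sequence of subsets of a Fr\'echet--Urysohn topological group, and let $x\in\bigcap_n\cl{A_n}$. Then there are $x_n\in A_n$ converging to~$x$.
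\end{theorem}

\begin{theorem}[{\cite[Theorem~3.5]{LRS}}]\label{th:precompact}
A subgroup of a TVS is locally finite-dimensional if and only if it has a precompact neighborhood of zero.
\end{theorem}

By a \emph{compactum} we mean a nonempty zero-dimensional compact metrizable space. A compactum $K$ has only countably many clopen subsets. We denote by $M(K)$ the space of finite signed Borel measures on $K$ with the weak$^*$ topology. A norm-bounded sequence in $M(K)$ has a convergent subsequence, and it converges to $\sigma$ if and only if it converges to $\sigma$ on every clopen set. We write $\sigma^+$, $\sigma^-$, and $|\sigma|$ for the positive part, the negative part, and the variation of $\sigma$, and $h_*\sigma$ for its image under a Borel map~$h$. A set $U$ \emph{splits} a set $Z$ if both $Z\cap U$ and $Z\setminus U$ are nonempty.

\section{Subgroups and linear subspaces\\ of locally convex spaces}\label{section3}

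\begin{lemma}\label{lemma:fast}
Let $G$ be a Fr\'echet--Urysohn subgroup of a TVS which is not locally finite-dimensional. Then $G$ contains a linearly independent sequence $(x_n)_{n\in\om}$ with $2^nx_n\to0$.
\end{lemma}

\begin{proof}
We first find a linearly independent null sequence in $G$. Suppose that every null sequence in $G$ has finite-dimensional span. For each finite-dimensional subspace $F$, the subgroup $G\cap F$ is not open in $G$, so $G\setminus F$ contains a null sequence. Hence there are finite-dimensional subspaces $F_0\subset F_1\subset\cdots$ such that every set $G\cap(F_{m+1}\setminus F_m)$ contains a null sequence. Theorem~\ref{th:Nyikos}, applied to the sets $\bigcup_{m\ge n}G\cap(F_{m+1}\setminus F_m)$, gives a null sequence which lies in $\bigcup_mF_m$ but in no single $F_m$. Its span is infinite-dimensional, a contradiction.

Let $(y_k)$ be a linearly independent null sequence in $G$. Zero lies in the closure of each of the sets $\{2^my_k:k\ge m\ge n\}$. By Theorem~\ref{th:Nyikos}, there are $k_n\ge m_n\ge n$ with $2^{m_n}y_{k_n}\to0$. Passing to a subsequence, we may assume that the $k_n$ are distinct. Since zero has a base of balanced neighborhoods, the vectors $x_n=y_{k_n}$ are as required.
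\end{proof}

\begin{theorem}\label{th:transfer}
Let $G$ be a subgroup of a locally convex space $V$ which is not locally finite-dimensional. If $G$ is Fr\'echet--Urysohn \textup(metrizable\textup), then $V$ has an infinite-dimensional Fr\'echet--Urysohn \textup(respectively, metrizable\textup) linear subspace.
\end{theorem}

\begin{proof}
Take $(x_n)$ as in Lemma~\ref{lemma:fast}, and let $W=\spn\{x_n:n\in\om\}$. For $N\ge1$, let $Z_N$ be the set of finite sums $\sum_nt_nx_n$ with $|t_n|\le1/N$ for $n<N$ and $|t_n|\le1$ for $n\ge N$. Every continuous seminorm $p$ on $V$ satisfies $\sum_np(x_n)<\infty$, so
\begin{equation}\label{eq:Z}
\sup_{z\in Z_N}p(z)\to0\quad\text{as }N\to\infty .
\end{equation}
Let $w=\sum_nt_nx_n\in W$. By Dirichlet's theorem on simultaneous approximation, there is an integer $q$ with $1\le q\le N^N$ such that $qt_n$ is within $1/N$ of an integer for every $n<N$. Rounding all coefficients of $qw$ to the nearest integers, we obtain $g_N(w)\in G$ with $qw-g_N(w)\in Z_N$. Therefore, for every seminorm $p$,
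\begin{equation}\label{eq:round}
p(g_N(w))\le N^Np(w)+\sup_{Z_N}p,\qquad p(w)\le p(g_N(w))+\sup_{Z_N}p .
\end{equation}

Suppose that $G$ is Fr\'echet--Urysohn. Let $A\subset W$ and $0\in\cl A$. By \eqref{eq:Z} and the first inequality in \eqref{eq:round}, zero lies in the closure of each of the sets $\{g_N(w):N\ge n,\ w\in A\}$, $n\ge1$. By Theorem~\ref{th:Nyikos}, there are $N_n\ge n$ and $w_n\in A$ with $g_{N_n}(w_n)\to0$. The second inequality shows that $w_n\to0$. Thus, $W$ is Fr\'echet--Urysohn.

Now suppose that $G$ is metrizable. Choose continuous seminorms $p_n$ such that the sets $U_n=\{g\in G:p_n(g)\le1\}$ form a base at zero in $G$. Given a continuous seminorm $p$, choose $n$ so that $p\le1/2$ on $U_n$, and then $N$ so that $p\le 1/2$ and $p_n\le1/2$ on $Z_N$. If $w\in W$ and $p_n(w)\le1/(2N^N)$, then \eqref{eq:round} gives $g_N(w)\in U_n$ and $p(w)\le1$. Hence the seminorms $p_n$ generate the topology of $W$, and $W$ is metrizable.
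\end{proof}

An open linear subspace of a TVS is the whole space, so a locally finite-dimensional linear subspace is finite-dimensional. This gives the following corollary.

\begin{corollary}\label{cor:transfer}
For a locally convex space $V$, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] every Fr\'echet--Urysohn subgroup of $V$ is locally finite-dimensional;
\item[\rm(ii)] every Fr\'echet--Urysohn linear subspace of $V$ is finite-dimensional.
\end{enumerate}
The same equivalence holds with ``metrizable'' in place of ``Fr\'echet--Urysohn.''
\end{corollary}

\section{A criterion for the absence\\ of separable quotients}\label{section4}

The first lemma is the standard biorthogonal argument of the theory of separable quotients (cf.~\cite{KS}).

\begin{lemma}\label{lemma:quotient}
If $C_p(X)$ has an infinite-dimensional separable quotient, then there is a linearly independent sequence $(\nu_n)_{n\in\om}$ in $E(X)$ such that the subspace
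\[
Y=\{f\in C(X):\nu_n(f)=0\text{ for almost all }n\}
\]
is dense in $C_p(X)$.
\end{lemma}

\begin{proof}
Let $q\colon C_p(X)\to Q$ be the quotient map, and let $(e_n)$ be a linearly independent sequence with dense span in $Q$. Choose continuous linear functionals $\psi_n$ on $Q$ with $\psi_n(e_n)=1$ and $\psi_n(e_k)=0$ for $k<n$. The functionals $\nu_n=\psi_n\circ q$ belong to $E(X)$ and are linearly independent. The space $Y$ contains $q^{-1}(\spn\{e_n:n\in\om\})$, which is dense because $q$ is open.
\end{proof}

\begin{proposition}\label{prop:link}
If $C_p(X)$ has an infinite-dimensional separable quotient, then $E(X)$ has an infinite-dimensional metrizable linear subspace in some Hausdorff locally convex topology coarser than that of $L_p(X)$.
\end{proposition}

\begin{proof}
Take $(\nu_n)$ and $Y$ as in Lemma~\ref{lemma:quotient}. The topology $\sigma(E(X),Y)$ is Hausdorff because $Y$ is dense. The restrictions of the elements of $Y$ to $W=\spn\{\nu_n:n\in\om\}$ form a space of at most countable dimension. Hence the topology of $W$ is generated by countably many functionals.
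\end{proof}

\begin{definition}\label{def:gluing}
A compact space $X$ has the \emph{gluing property} if, for every disjoint normalized sequence $(\chi_n)$ in $E(X)$, there are distinct points $z_0,z_1\in X$ such that $f(z_0)=f(z_1)$ for all $f\in C(X)$ with $\chi_n(f)\to0$.
\end{definition}

\begin{theorem}\label{th:criterion}
Let $X$ be a compact space with the gluing property. Then
\begin{enumerate}
\item[\rm(i)] $C_p(X)$ has no infinite-dimensional separable quotient;
\item[\rm(ii)] if $\tau$ is a Hausdorff locally convex topology on $E(X)$ coarser than that of $L(X)$, then every Fr\'echet--Urysohn subgroup and every Baire subgroup of $(E(X),\tau)$ is locally finite-dimensional.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose not, and take $(\nu_n)$ and $Y$ as in Lemma~\ref{lemma:quotient}. By Lemma~\ref{lemma:disjoint}, there is a disjoint normalized sequence with $\chi_n\in\spn\{\nu_k:k\ge n\}$. Every $f\in Y$ satisfies $\chi_n(f)=0$ for almost all $n$. Hence $Y$ fails to separate two distinct points of $X$, which contradicts its density.

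(ii) The sets $C_n=\{\sum_{i=1}^nt_ix_i:x_i\in X,\ |t_i|\le n\}$ are $\tau$-compact and cover $E(X)$. If $G$ is a Baire subgroup, then some $G\cap C_n$ has nonempty interior in $G$, and Theorem~\ref{th:precompact} applies.

By Corollary~\ref{cor:transfer}, it remains to exclude an infinite-dimensional Fr\'echet--Urysohn linear subspace $W$. We may assume that $W$ has countable dimension. Then there is an increasing sequence of finite sets $S_n\subset X$ such that the support of each element of $W$ lies in some $S_n$. Put
\[
A_n=\{\chi\in W:\|\chi\|=1,\ \supp\chi\cap S_n=\es\}.
\]
By Lemma~\ref{lemma:disjoint}, $A_n$ contains a disjoint normalized sequence $(\xi_k)$. The unit ball of the norm of $E(X)$ is the absolutely convex hull of the compact set $X$, so it is $\tau$-precompact. Consequently, each $\tau$-neighborhood of zero contains $(\xi_k-\xi_l)/2$ for some $k\ne l$, and this vector belongs to $A_n$. Thus, $0\in\cl{A_n}$ for all $n$.

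By Theorem~\ref{th:Nyikos}, there are $\chi_n\in A_n$ with $\chi_n\to0$ in $\tau$. A subsequence of $(\chi_n)$ has pairwise disjoint supports; let $z_0,z_1$ be the points given for it by the gluing property. Every $\tau$-continuous linear functional is represented by some $f\in C(X)$, and $\chi_n(f)\to0$. So all these functionals vanish at $z_1-z_0\ne0$, contrary to the Hahn--Banach theorem.
\end{proof}

\section{Convergent sequences of measures\\ in extensions of compacta}\label{section5}

The following notion records the information which must survive throughout the construction.

\begin{definition}\label{def:promise}
A \emph{promise} on a compactum $K$ is a triple
\[
\P=\bigl((\E_n)_{n\in\om},\ (\sigma_n)_{n\in\om},\ \sigma\bigr),
\]
where $(\sigma_n)$ is a norm-bounded sequence in $M(K)$, $\sigma\in M(K)$, and the $\E_n$ are families of subsets of $K$ whose unions $\Phi_n=\bigcup\E_n$ are closed and pairwise disjoint. The families $\E_n$ may be empty. The promise is \emph{kept on} an infinite set $D\subset\om$ if, for every clopen $U\subset K$,
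\begin{enumerate}
\item[(P1)] $\lim_{n\in D}\sigma_n(U)=\sigma(U)$;
\item[(P2)] for almost all $n\in D$, the set $U$ splits no member of $\E_n$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:promise}
Let $\P$ be kept on $D$, and let $g\in C(K)$. Then $\lim_{n\in D}\sigma_n(g)=\sigma(g)$. Moreover, the oscillation of $g$ on the members of $\E_n$ tends to zero uniformly as $n\to\infty$ in $D$. To see this, apply (P2) to a finite partition of $K$ into clopen sets on which $g$ has small oscillation. Note also that $\theta(\Phi_n)\to0$ for every positive $\theta\in M(K)$, since the $\Phi_n$ are disjoint.
\end{remark}

Let $\pi\colon K'\to K$ be a continuous surjection of compacta with a given Borel section $s\colon K\to K'$. The \emph{lift} of $\P$ to $K'$ is the promise obtained by replacing each member of each $\E_n$ with its preimage under $\pi$, and each measure with its image under~$s$.

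For an open set $A\subset K$, we put
\[
K[A]=\bigl((K\setminus A)\times\{0\}\bigr)\cup\bigl(\cl A\times\{1\}\bigr)\subset K\times\{0,1\}.
\]
This compactum is always taken with the projection $\pi\colon K[A]\to K$ and the section $s(x)=(x,1_A(x))$. For $\sigma\in M(K)$ and clopen $U\subset K$, we have
\begin{equation}\label{eq:lift}
s_*\sigma(U\times\{1\})=\sigma(U\cap A),\qquad s_*\sigma(U\times\{0\})=\sigma(U\setminus A).
\end{equation}
Every clopen subset of $K[A]$ is the trace of a set $(U\times\{0\})\cup(U'\times\{1\})$ with $U,U'$ clopen in~$K$.

\begin{lemma}\label{lemma:step}
Let $K$ be a compactum, and let $\P^i=((\E^i_n),(\sigma^i_n),\sigma^i)$, $i\in\om$, be promises on $K$ kept on sets $D^i$. Let $((\E_k),(\eta_k),0)$ be one more promise, kept on $\om$, such that
\begin{enumerate}
\item[\rm(a)] $\eta_k\in E(K)$, and $\E_k$ is a finite family of pairwise disjoint closed sets which covers $\supp\eta_k$ and each of whose members contains exactly one point of $\supp\eta_k$;
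\item[\rm(b)] the measures $\eta_k^+$ converge to a probability measure $\mu$.
\end{enumerate}
Then there are an open set $A\subset K$, a point $x\in K$, and measures $\lambda_j\in M(K[A])$, $j\in\om$, with the following properties:
\begin{enumerate}
\item[\rm(i)] for each $i$, the lift of $\P^i$ to $K[A]$ is kept on an infinite subset of~$D^i$;
\item[\rm(ii)] for each $j$, the promise $\bigl((\{\pi^{-1}(Z):Z\in\E_k\})_k,\ (s_*\eta_k)_k,\ \lambda_j\bigr)$ is kept on some infinite set;
\item[\rm(iii)] both $(x,0)$ and $(x,1)$ belong to $K[A]$, and there are $c_j>0$ such that the sequence $(c_j\lambda_j)$ is norm-bounded and converges to $\delta_{(x,1)}-\delta_{(x,0)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Phi_k=\bigcup\E_k$ and $\Phi^i_n=\bigcup\E^i_n$. Let $(U_m)_{m\in\om}$ list all clopen subsets of $K$, and let $(i(m))_{m\in\om}$ list all elements of $\om$, each item appearing infinitely often.

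We choose by induction strictly increasing sequences of integers $(k_m)$ and $(n_m)$ and clopen sets $V_m\subset N_m$ and $O_m$. The set $A$ will be the union of the $V_m$, and each $V_m$ will avoid all earlier sets $N_l$ and $O_l$. Suppose that the choices have been made for all $l<m$, and put
\begin{gather*}
A_m=\bigcup_{l<m}V_l,\qquad G_m=\bigcup_{l<m}(N_l\cup O_l),\qquad H_m=U_m\setminus G_m,\\
\theta_m=\mu+\sum_{l<m}\bigl|\sigma^{i(l)}_{n_l}\bigr|.
\end{gather*}
By Remark~\ref{rem:promise}, conditions (P1) and (P2), and assumption (b), we can take $k=k_m$ so large that
\begin{enumerate}
\item[(1)] $\theta_m(\Phi_k)<2^{-m-3}$;
\item[(2)] neither $A_m$ nor $H_m$ splits a member of $\E_k$;
\item[(3)] $|\eta_k(U_l\cap A_m)|<2^{-m}$ and $|\eta_k^+(U_l\cap H_m)-\mu(U_l\cap H_m)|<2^{-m}$ for all $l\le m$.
\end{enumerate}
Choose a clopen set $N_m\supset\Phi_k$ with $\theta_m(N_m)<2^{-m-3}$. Choose a clopen set $N_m^+\subset N_m$ which contains the members of $\E_k$ of positive $\eta_k$-measure and misses the other members. Put
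\[
V_m=N_m^+\cap H_m .
\]
This determines $A_{m+1}=A_m\cup V_m$. Next, let $i=i(m)$, and take $n=n_m\in D^i$ so large that
\begin{enumerate}
\item[(4)] $\mu(\Phi^i_n)<2^{-m-3}$;
\item[(5)] $A_{m+1}$ splits no member of $\E^i_n$;
\item[(6)] $|\sigma^i_n(U_l\cap A_{m+1})-\sigma^i(U_l\cap A_{m+1})|<2^{-m}$ for all $l\le m$.
\end{enumerate}
Choose a clopen set $O_m\supset\Phi^i_n$ with $\mu(O_m)<2^{-m-3}$. This completes the induction.

Let $A=\bigcup_mV_m$ and $B=K\setminus\bigcup_mG_m$. The set $B$ is closed, and $\mu(B)\ge1/2$.

\smallskip\noindent
{\bf Claim.} {\it If $Z\subset N_m\cup O_m$ is not split by $A_{m+1}$, then $\pi^{-1}(Z)$ is either $Z\times\{0\}$ or $Z\times\{1\}$.}

\smallskip
Indeed, the sets $V_l$ with $l>m$ miss the open set $N_m\cup O_m$. So both $A$ and $\cl A$ coincide with the clopen set $A_{m+1}$ on $N_m\cup O_m$, and the claim follows.

\smallskip
(i) Fix $i$, and let $m$ tend to infinity through the values with $i(m)=i$. We show that the lift of $\P^i$ is kept on the set of the corresponding $n_m$. Condition (P2) follows from (5), the Claim, and (P2) for $\P^i$. For (P1), note that
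\[
|\sigma^i_{n_m}|(A\setminus A_{m+1})\le\sum_{l>m}\theta_l(N_l)<2^{-m}.
\]
For clopen $U\subset K$, we also have $\sigma^i(U\cap A_{m+1})\to\sigma^i(U\cap A)$. Together with (6), this gives $\sigma^i_{n_m}(U\cap A)\to\sigma^i(U\cap A)$. Subtracting this from $\sigma^i_{n_m}(U)\to\sigma^i(U)$, we obtain $\sigma^i_{n_m}(U\setminus A)\to\sigma^i(U\setminus A)$. By \eqref{eq:lift}, condition (P1) holds.

(ii) Fix a clopen set $W\subset K$, and let $m$ tend to infinity through the values with $U_m=W$. No member of $\E_{k_m}$ is split by $A_m$, $H_m$, or $N_m^+$, so none is split by $A_{m+1}$. By the Claim, the lifted families satisfy (P2) on the set of the corresponding $k_m$.

The measure $\eta_{k_m}$ is carried by $N_m$, where $A$ coincides with the disjoint union of $A_m$ and $V_m$. Its restriction to $N_m^+$ is $\eta_{k_m}^+$. Hence, for clopen $U\subset K$,
\[
\eta_{k_m}(U\cap A)=\eta_{k_m}(U\cap A_m)+\eta_{k_m}^+(U\cap H_m).
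\]
The sets $H_m=W\setminus G_m$ decrease to $W\cap B$, so (3) implies that
\[
\eta_{k_m}(U\cap A)\to\mu(U\cap W\cap B).
\]
Since $\eta_{k_m}(U)\to0$, we also have $\eta_{k_m}(U\setminus A)\to-\mu(U\cap W\cap B)$. By \eqref{eq:lift}, the measures $s_*\eta_{k_m}$ converge in $M(K\times\{0,1\})$ to
\[
\lambda_W=(\mu|_{W\cap B})\otimes(\delta_1-\delta_0).
\]
They are carried by the closed set $K[A]$, and therefore so is $\lambda_W$.

Now take a point $x$ in the support of the nonzero measure $\mu|_B$ and a decreasing clopen base $(W_j)$ at $x$. The measures $\lambda_j=\lambda_{W_j}$ satisfy (ii).

(iii) Put $c_j=1/\mu(W_j\cap B)$. The probability measures $c_j\mu|_{W_j\cap B}$ converge to $\delta_x$. Thus, the measures $c_j\lambda_j$ have norm $2$ and converge to $\delta_{(x,1)}-\delta_{(x,0)}$. This limit is carried by $K[A]$, so both points belong to $K[A]$.
\end{proof}

\section{A compact space with the gluing property}\label{section6}

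\begin{theorem}\label{th:construction}
Under CH, there is an infinite zero-dimensional compact space with the gluing property.
\end{theorem}

\begin{proof}
We construct closed sets $K_\beta\subset2^\beta$ for $\om\le\beta\le\om_1$. We let $K_\om=2^\om$ and $K_{\beta+1}=K_\beta[A^\beta]$ for a suitable open set $A^\beta\subset K_\beta$, and we take inverse limits at limit ordinals. The required space is $X=K_{\om_1}$.

For $\alpha\le\beta$, let $\pi_\alpha^\beta\colon K_\beta\to K_\alpha$ be the restriction map; we write $\pi_\alpha$ for $\pi_\alpha^{\om_1}$. Composing the sections $y\mapsto(y,1_{A^\xi}(y))$ and passing to limits coordinatewise, we obtain sections $s_\alpha^\beta\colon K_\alpha\to K_\beta$. They satisfy
\[
s_\xi^\beta\circ s_\alpha^\xi=s_\alpha^\beta,\qquad \pi_\xi^\beta\circ s_\alpha^\beta=s_\alpha^\xi\qquad(\alpha\le\xi\le\beta),
\]
and they are Borel when $\beta<\om_1$. All lifts are taken with respect to these maps. In particular, $X$ maps onto $2^\om$ and is infinite.

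At each stage we make countably many promises, and we maintain the following condition.
\begin{itemize}
\item[$(*)$] For each promise $\P$ made on $K_\alpha$ and each countable $\beta\ge\alpha$, the lift of $\P$ to $K_\beta$ is kept on an infinite set $D_\beta(\P)$. Moreover, $D_\beta(\P)\setminus D_\xi(\P)$ is finite whenever $\alpha\le\xi\le\beta$.
\end{itemize}
At a countable limit ordinal $\beta$, we take for $D_\beta(\P)$ any infinite set almost contained in all earlier sets $D_\xi(\P)$. This preserves $(*)$, because each clopen subset of $K_\beta$ is the preimage of a clopen subset of an earlier~$K_\xi$.

\smallskip
\emph{Bookkeeping}.\enspace At each stage $\gamma$ we shall make a distinguished promise $\F_\gamma$ on $K_\gamma$. Denote the unions of its families by $\Phi_n^\gamma$; they will be nonempty. There are two kinds of tasks of level $\gamma$:
\begin{enumerate}
\item[(I)] a sequence $(F_n)$ of pairwise disjoint nonempty finite subsets of $K_\gamma$;
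\item[(II)] a sequence $(\nu_n)$ in $E(K_\gamma)$ with $\|\nu_n\|=1$ and $\supp\nu_n\subset\Phi^\gamma_n$.
\end{enumerate}
By CH, the tasks of each kind and level can be listed in type $\om_1$. Fix a surjection $\beta\mapsto(\ell(\beta),r(\beta))$ of $[\om,\om_1)$ onto $[\om,\om_1)\times\om_1$ with $\ell(\beta)\le\beta$. At stage $\beta$, we treat the $r(\beta)$th task (I) and then the $r(\beta)$th task (II) of level $\ell(\beta)$. Every task is thus treated at some stage.

\smallskip
\emph{Stage $\beta$, first step}.\enspace Let $(F_n)$ be the current task (I), and let $\alpha$ be its level. The $n$th family of the promise $\F_\beta$ consists of all singletons $\{y\}$ with $y\in K_\beta$ and $\pi_\alpha^\beta(y)\in F_n$. All measures of $\F_\beta$ are zero. Singletons cannot be split, so $\F_\beta$ is kept on $D_\beta(\F_\beta)=\om$.

\smallskip
\emph{Stage $\beta$, second step}.\enspace Let $(\nu_n)$ be the current task (II), and let $\gamma$ be its level. The measures $\bar\nu_n=(s_\gamma^\beta)_*\nu_n$ form a disjoint normalized sequence in $E(K_\beta)$. Choose integers $a_0<b_0<a_1<b_1<\cdots$ in $D_\beta(\F_\gamma)$ along which both $\bar\nu_n^+$ and $\bar\nu_n^-$ converge. Put
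\[
\eta_k=\bar\nu_{a_k}-\bar\nu_{b_k},\qquad
\E_k=\bigl\{(\pi_\gamma^\beta)^{-1}(y):y\in\supp\nu_{a_k}\cup\supp\nu_{b_k}\bigr\}.
\]
Then $\eta_k\to0$, and $\eta_k^+=\bar\nu_{a_k}^++\bar\nu_{b_k}^-$ converges to a probability measure. Each member of $\E_k$ belongs to the $a_k$th or the $b_k$th family of the lift of $\F_\gamma$ to $K_\beta$. By $(*)$, the promise $((\E_k),(\eta_k),0)$ is therefore kept on $\om$. It satisfies conditions (a) and (b) of Lemma~\ref{lemma:step}.

Apply the lemma to this promise and to the lifts to $K_\beta$ of the countably many promises made so far. We obtain $A^\beta$, $x$, $\lambda_j$, and $c_j$. Assertion (i) of the lemma provides the sets $D_{\beta+1}(\P)$ required in $(*)$. On $K_{\beta+1}$ we make the promises $\mathcal R_j^\beta$, $j\in\om$, described in assertion (ii), and the promise
\[
\mathcal S^\beta=\bigl((\es)_{j\in\om},\ (c_j\lambda_j)_{j\in\om},\ \delta_{(x,1)}-\delta_{(x,0)}\bigr),
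\]
which is kept on $\om$ by (iii). This completes the construction.

\smallskip
\emph{Verification}.\enspace Let $(\chi_n)$ be a disjoint normalized sequence in $E(X)$. Choose $\alpha<\om_1$ such that $\pi_\alpha$ is injective on the countable set $\bigcup_n\supp\chi_n$. The sets $F_n=\pi_\alpha(\supp\chi_n)$ form a task (I), which is treated at some stage $\gamma\ge\alpha$. The measures $\nu_n=(\pi_\gamma)_*\chi_n$ then form a task (II) of level $\gamma$, which is treated at some stage $\beta\ge\gamma$. Let $a_k$, $b_k$, $x$, $\lambda_j$, and $c_j$ be the objects chosen at stage $\beta$, and put
\[
z_0=s_{\beta+1}^{\om_1}(x,0),\qquad z_1=s_{\beta+1}^{\om_1}(x,1).
\]
These are distinct points of $X$.

Let $f\in C(X)$ and $\chi_n(f)\to0$. A continuous function on a compact subset of $2^{\om_1}$ depends on countably many coordinates. So $f=g\circ\pi_\zeta$ for some countable $\zeta>\beta$ and some $g\in C(K_\zeta)$. Consider the following measures on $K_\zeta$:
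\[
\eta_k'=(s_\gamma^\zeta)_*(\nu_{a_k}-\nu_{b_k}),\qquad \eta_k''=(\pi_\zeta)_*(\chi_{a_k}-\chi_{b_k}).
\]
Both have norm $2$. For each $y\in\supp\nu_{a_k}\cup\supp\nu_{b_k}$, each of them has exactly one atom in the fiber $(\pi_\gamma^\zeta)^{-1}(y)$, and the weights of these two atoms are equal. They have no other atoms.

Fix $j$. The lift of $\mathcal R_j^\beta$ to $K_\zeta$ consists of the families of these fibers, the measures $\eta'_k$, and the limit $(s_{\beta+1}^\zeta)_*\lambda_j$. By $(*)$ and Remark~\ref{rem:promise}, as $k\to\infty$ in $D_\zeta(\mathcal R^\beta_j)$, we have
\[
\eta_k'(g)-\eta_k''(g)\to0\quad\text{and}\quad \eta_k'(g)\to\bigl((s_{\beta+1}^\zeta)_*\lambda_j\bigr)(g).
\]
But $\eta_k''(g)=\chi_{a_k}(f)-\chi_{b_k}(f)\to0$. Hence $((s_{\beta+1}^\zeta)_*\lambda_j)(g)=0$ for every~$j$. Finally, applying $(*)$ and Remark~\ref{rem:promise} to $\mathcal S^\beta$, we obtain
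\[
f(z_1)-f(z_0)=\lim_{j\in D_\zeta(\mathcal S^\beta)}c_j\bigl((s_{\beta+1}^\zeta)_*\lambda_j\bigr)(g)=0 .
\]
Thus, $X$ has the gluing property.
\end{proof}

\section{Quotients of function spaces\\ and subgroups of free vector spaces}\label{section7}

Theorems~\ref{th:criterion} and~\ref{th:construction} together give the main result. Recall that metrizable quotients of $C_p(X)$ are separable.

\begin{theorem}\label{th:main}
Under CH, there is an infinite zero-dimensional compact space $X$ with the following properties.
\begin{enumerate}
\item[\rm(i)] Every separable quotient and every metrizable quotient of $C_p(X)$ is finite-dimensional.
\item[\rm(ii)] In every Hausdorff locally convex topology on $E(X)$ coarser than that of $L(X)$, all Fr\'echet--Urysohn subgroups and all Baire subgroups are locally finite-dimensional. In particular, all Fr\'echet--Urysohn or Baire linear subspaces are finite-dimensional.
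\end{enumerate}
\end{theorem}

\begin{corollary}
If ZFC is consistent, then it does not prove that $C_p(X)$ has an infinite-dimensional separable quotient for every infinite compact space~$X$.
\end{corollary}

The following ZFC example shows that Theorem~\ref{th:main}(ii) does not extend to vector topologies coarser than that of $V(X)$, even to those finer than the topology of $L_p(X)$. It answers \cite[Question~3]{LRS} in the negative.

\begin{example}\label{ex:V}
Let $X$ be any infinite compact space. For integers $1\le i\le k$, choose pairwise disjoint open sets $O_{k,i}$, points $x_{k,i}\in O_{k,i}$, and continuous functions $g_{k,i}\colon X\to[0,1]$ which equal $1$ at $x_{k,i}$ and vanish outside $O_{k,i}$. Consider the space $\ell_{1/2}$ over the set of these pairs $(k,i)$, with the $F$-norm $q(a)=\sum|a_{k,i}|^{1/2}$. The map $x\mapsto(g_{k,i}(x)/k)_{k,i}$ from $X$ to $\ell_{1/2}$ is the uniform limit of its finite truncations, so it is continuous. It extends to a continuous linear operator $T\colon V(X)\to\ell_{1/2}$.

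Let $\tau$ be the coarsest vector topology on $E(X)$ which is finer than that of $L_p(X)$ and makes $T$ continuous. It is coarser than the topology of $V(X)$. Put $u_k=\frac1k\sum_{i=1}^kx_{k,i}$. For a finite sum $\chi=\sum_kt_ku_k$ and $f\in C(X)$, we have
\[
q(T\chi)=\sum_k|t_k|^{1/2},\qquad |\chi(f)|\le\|f\|_\infty\sum_k|t_k|\le\|f\|_\infty\,q(T\chi)^2 .
\]
Hence $\tau$ is generated by the $F$-norm $q\circ T$ on the infinite-dimensional subspace $\spn\{u_k:k\ge1\}$, and this subspace is metrizable.
\end{example}

By \cite{KS}, a compact space satisfying Theorem~\ref{th:main}(i) in ZFC would be an Efimov space in ZFC. This restriction does not apply to noncompact spaces.

\begin{question}
Is there, in ZFC, an infinite Tychonoff space $X$ such that $C_p(X)$ has no infinite-dimensional separable quotient? Does Martin's axiom imply that there is a compact such space?
\end{question}

\begin{thebibliography}{99}

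\bibitem{BKS1} T.~Banakh, J.~K\k{a}kol, and W.~\'Sliwa, \emph{Metrizable quotients of $C_p$-spaces}, Topology Appl. \textbf{249} (2018), 95--102.

\bibitem{BKS2} T.~Banakh, J.~K\k{a}kol, and W.~\'Sliwa, \emph{Josefson--Nissenzweig property for $C_p$-spaces}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. RACSAM \textbf{113} (2019), 3015--3030.

\bibitem{Hart} K.~P.~Hart, \emph{Efimov's problem}, in: Open Problems in Topology II, Elsevier, Amsterdam, 2007, 171--177.

\bibitem{KKS} J.~K\k{a}kol, O.~Kurka, and W.~\'Sliwa, \emph{The two-disjoint-copies property for compact spaces, homogeneity and connection with $C_p$-theory}, arXiv:2606.27568.

\bibitem{KS} J.~K\k{a}kol and W.~\'Sliwa, \emph{Efimov spaces and the separable quotient problem for spaces $C_p(K)$}, J. Math. Anal. Appl. \textbf{457} (2018), 104--113.

\bibitem{KSZ} J.~K\k{a}kol, D.~Sobota, and L.~Zdomskyy, \emph{Grothendieck $C(K)$-spaces and the Josefson--Nissenzweig theorem}, Fund. Math. \textbf{263} (2023), 105--131.

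\bibitem{Lacey} H.~E.~Lacey, \emph{Separable quotients of Banach spaces}, An. Acad. Brasil. Ci\^enc. \textbf{44} (1972), 185--189.

\bibitem{LRS} A.~Leiderman, E.~Reznichenko, and O.~Sipacheva, \emph{Metrizable and Fr\'echet--Urysohn subgroups and linear subspaces of topological vector spaces}, arXiv:2610.10329.

\bibitem{MR} V.~V.~Maksimov and E.~A.~Reznichenko, \emph{When are metrizable linear subspaces of topological vector spaces finite-dimensional?}, arXiv:2610.30800.

\bibitem{Nyikos} P.~J.~Nyikos, \emph{Metrizability and the Fr\'echet--Urysohn property in topological groups}, Proc. Amer. Math. Soc. \textbf{83} (1981), 793--801.

\bibitem{OpenAI} OpenAI, \emph{Relative independence of the separable quotient problem}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{Rosenthal} H.~P.~Rosenthal, \emph{On quasi-complemented subspaces of Banach spaces, with an appendix on compactness of operators from $L^p(\mu)$ to $L^r(\nu)$}, J. Funct. Anal. \textbf{4} (1969), 176--214.

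\bibitem{Talagrand} M.~Talagrand, \emph{Un nouveau $C(K)$ qui poss\`ede la propri\'et\'e de Grothendieck}, Israel J. Math. \textbf{37} (1980), 181--191.

\end{thebibliography}

\end{document}
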